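\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\ii}{\mathrm i}

\title{Limit cycles of quadratically damped oscillators with non-linear restoring force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textit{We count the limit cycles of $x''+\sgn(x')f(x)x'^2+\sgn(x)|g(x)|=0$ for polynomials $f$ and $g$ of degrees $n$ and $m$. There are at most $n(n+m+3)+2$. The maximal number grows faster than linearly in $n$ for every fixed restoring force, and for large $m$ it lies between constant multiples of $m\log n/\log\log n$ and $m\log^2 n$.}
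\end{abstract}

\section{Introduction}

A body moving quickly through a fluid meets a drag proportional to $x'|x'|$, and oscillators with such damping have a long history in mechanics \cite{K,C}. If the drag coefficient depends on position and changes sign, energy is supplied in one part of a swing and removed in another. Self-sustained oscillations then become possible \cite{KK}, and one wants to know how many of them can coexist.

Kovacic and Rakaric \cite{KR} treated a constant coefficient with the restoring force $\sgn(x)|x|^\alpha$. Pandey, Ghose Choudhury and Guha \cite{PGG2}, continuing \cite{PGG1}, passed to the equation
\begin{equation}\label{main}
x''+\sgn(x')f(x)x'^2+h(x)=0,\qquad h(x)=\sgn(x)|g(x)|.
\end{equation}
They obtained its piecewise Hamiltonians and worked out examples in which the orbits are closed ($f=x$) or damped ($f=1$). These papers do not count isolated periodic orbits, that is, limit cycles.

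For damping linear in $x'$, the request for a bound polynomial in the degree is part of Smale's 13th problem \cite{Sm}. The recent preprint \cite{OAI} gives the existence of a bound in each degree for polynomial vector fields, but (\ref{main}) is not polynomial. For related non-smooth equations there are counts by averaging in a small parameter, for example \cite{AM}. To our knowledge no general bound has been published for (\ref{main}).

Throughout, $g$ is locally Lipschitz, has isolated zeros, and satisfies $g(0)=0$. Let $\cN(n,m)$ be the largest number of limit cycles of (\ref{main}) over all polynomials with $\deg f\le n$ and $\deg g\le m$. No smallness or symmetry is assumed.

\begin{theorem}\label{T}
\begin{enumerate}
\item[(a)] For all $n$ and $m$, $\ \cN(n,m)\le n(n+m+3)+2$.
\item[(b)] For every $g$, polynomial or not, some polynomial $f$ of degree at most $n$ gives at least
\[
\Big(\frac12-o(1)\Big)\frac{n\log n}{\log\log n}
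\]
limit cycles.
\item[(c)] For $n\ge1$ and $L=\log_2(n+1)$,
\[
\limsup_{m\to\infty}\frac{\cN(n,m)}m\le\max(3L^2,108L).
\]
In the other direction,
\[
\liminf_{m\to\infty}\frac{\cN(n,m)}m\ge\Big(\frac12-o(1)\Big)\frac{\log n}{\log\log n}.
\]
\end{enumerate}
Here $o(1)$ refers to $n\to\infty$.
\end{theorem}

Thus the analogue of Smale's question has a positive answer for (\ref{main}), while no linear bound holds, even for a linear spring. Part (c) shows that for large $m$ the factor $n$ multiplying $m$ in (a) can be lowered to a power of $\log n$.

Part (a) uses Rolle's theorem in the manner of Khovanskii \cite{Kh}. It leads to the zero-dimensional Abelian integrals of Gavrilov and Movasati \cite{GM}, whose B\'ezout estimate we repeat. The lower bounds copy existing cycles and then add new ones, a scheme due to Christopher and Lloyd \cite{CL} and applied to Li\'enard equations in \cite{HR}. In our case all the copies must surround one point. For the upper bound in (c) we pass to subharmonic limits, as Eremenko and Sodin \cite{ES} do in value distribution theory, and regularise by sup-convolution \cite{CIL}. The additional ingredient is a variant of Shannon's entropy that controls up to $n+1$ integrals at once.

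Section 2 reduces the problem to algebraic functions and proves (a). Section 3 constructs oscillators with many limit cycles, and Section 4 proves the upper bound in (c).

\section{Oscillators with polynomial restoring force and quadratic damping}

\subsection{The Hamiltonian structure and the closed orbits}

As in \cite{PGG1,PGG2}, put
\[
F(x)=\int_0^xf,\qquad V^\pm(x)=\int_0^xe^{\pm2F}h,\qquad H^\pm=\tfrac12e^{\pm2F}x'^2+V^\pm .
\]
Then $H^\pm$ is constant while $\pm x'>0$. A periodic orbit has two turning points $a<b$ with $h(a)<0<h(b)$. Hence $a<0<b$ and
\begin{equation}\label{per}
\int_a^be^{2F}h=\int_a^be^{-2F}h=0.
\end{equation}
Both $V^\pm$ are strictly monotone on each half-line. So, conversely, each solution of (\ref{per}) with $a<0<b$ and $g(a)g(b)\ne0$ gives a periodic orbit.

Let $c_*$ be the smaller of $V^+(\pm\infty)$. For $0<c<c_*$ let $a(c)<0<b(c)$ solve $V^+=c$, and set $\Delta(c)=V^-(b(c))-V^-(a(c))$. Every limit cycle gives an isolated zero of $\Delta$. Since $dV^-=e^{-4F}dV^+$,
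\begin{equation}\label{der}
\Delta'(c)=e^{-4F(b(c))}-e^{-4F(a(c))},\qquad \Delta(0+)=0.
\end{equation}
For example, $\Delta\equiv0$ if $f$ is odd and $|g|$ is even, and $\Delta<0$ if $f>0$. These are the two behaviours seen in \cite{PGG2}.

\subsection{A bound in every degree}

Let $f$ and $g$ be polynomials. A constant $f$ gives no limit cycle, so we may assume $\deg f=n\ge1$. Cut $(0,c_*)$ where $a(c)$ or $b(c)$ is a zero of $f$. There are at most $n$ cuts and $n+1$ open pieces $J$. For each $J$, the function $F$ has analytic inverse branches $\xi_J$ and $\eta_J$ on $U_J=F(a(J))\cap F(b(J))$, with values in $a(J)$ and $b(J)$. The images of all these branches are pairwise disjoint.

\begin{lem}\label{rolle}
Let $Z$ be the total number of sign changes of the functions $(g/f)^2\circ\eta_J-(g/f)^2\circ\xi_J$. Then (\ref{main}) has at most $Z+3n+2$ limit cycles.
\end{lem}

\begin{proof}
Let $c_1<\dots<c_N$, $N\ge3$, be isolated zeros of $\Delta$ in $J$. By (\ref{der}) there are $c_k'\in(c_k,c_{k+1})$ with $F(a(c_k'))=F(b(c_k'))=:u_k$. The $u_k$ are strictly monotone. As $a$ decreases and $b$ increases, $f$ has opposite signs on $a(J)$ and $b(J)$.

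The function $K=V^+\circ\eta_J-V^+\circ\xi_J$ vanishes at every $u_k$. If it vanished identically between $u_{k-1}$ and $u_k$, then $F(a)=F(b)$ on $[c'_{k-1},c'_k]$, and $c_k$ would not be isolated. Therefore
\[
K'(u)=e^{2u}\big((h/f)(\eta_J(u))-(h/f)(\xi_J(u))\big)
\]
has at least $N-2$ sign changes. The two values of $h/f$ never have opposite signs, so these are also sign changes of the difference of their squares. Now sum over $J$ and add the cuts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}(a)]
Each sign change gives two solutions $(\xi,\eta)$ and $(\eta,\xi)$ of
\[
\frac{F(\xi)-F(\eta)}{\xi-\eta}=0,\qquad \frac{g(\xi)^2f(\eta)^2-g(\eta)^2f(\xi)^2}{\xi-\eta}=0.
\]
They are isolated in $\mathbb C^2$, because the first curve is smooth there and the second polynomial does not vanish identically along it. B\'ezout's theorem gives $2Z\le n(2n+2m-1)$, and Lemma \ref{rolle} applies.
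\end{proof}

\section{Oscillators with many limit cycles}

We write $T_N$ for the Chebyshev polynomial of degree $N$.

\begin{description}
\item[Case 1: a fixed restoring force]~
\end{description}

We shall place prescribed patterns on very short intervals. The next lemma adjusts the damping in the gaps between them.

\begin{lem}\label{tune}
Let $I_1,\dots,I_r$ be compact intervals with disjoint interiors. Let the polynomial $Y$ vanish at their ends and have the same maximum $M_+>0$ and minimum $-M_-<0$ on each, attained at $K$ points in all. Let $\omega\ge0$ be continuous with isolated zeros, and let $A_\Lambda$ be continuous with $A_\Lambda=o(\Lambda)$ uniformly. Then for large $\Lambda$ there is a polynomial $\Theta$ of degree less than $K$, with bounded coefficients, such that $\Phi=A_\Lambda+\Lambda Y(1+\Theta)$ satisfies
\[
\int_{I_j}e^{\pm\Phi}\omega=e^{\Lambda M_\pm}\qquad(1\le j\le r).
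\]
\end{lem}

\begin{proof}
Let $\Theta$ interpolate the value $\theta_{j,\pm}$ at the points of $I_j$ where $\pm Y=M_\pm$. Uniformly for bounded $\theta$,
\[
\Lambda^{-1}\log\int_{I_j}e^{\pm\Phi}\omega\ \longrightarrow\ \max_{I_j}\big(\pm Y(1+\Theta)\big).
\]
The limit equals $M_\pm(1+\theta_{j,\pm})+o(|\theta|)$ as $\theta\to0$. Apply the Poincar\'e--Miranda theorem on a small fixed cube.
\end{proof}

For a polynomial $P$ define the plane curve $\Gamma_P(s)=\int_0^s(e^P,e^{-P})$. Let $Z(D)$ be the supremum of the number of transversal intersections of $\Gamma_P$ with a translate of $\Gamma_Q$, over $\deg P,\deg Q<D$. By shifting both parameters to an intersection, we may take the translation to be zero.

\begin{lem}\label{transfer}
If $\deg P,\deg Q<D$ and $\Gamma_P$, $\Gamma_Q$ have $Z$ transversal intersections, then for every $g$ some $f$ of degree at most $2D+6$ gives at least $Z$ limit cycles.
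\end{lem}

\begin{proof}
Rescale $x$ so that $h(\pm1)\ne0$, and put $b=1+\delta s/h(1)$, $a=-1+\delta t/h(-1)$. Let $A$ be the Hermite interpolant of degree less than $2D$ with $A(b)=P(s)+O(s^D)$ and $A(a)=Q(t)+O(t^D)$. Its coefficients are $O(\delta^{1-D})$. Apply Lemma \ref{tune} on $[-1,0]$ and $[0,1]$ with
\[
\Lambda=\delta^{1/2-D},\qquad Y=(1-x^2)^Dx^2(4x^2-1),\qquad K=4,\qquad\omega=|h|,
\]
and take $f=\Phi'/2$. Then $\int_{-1}^1e^{\pm\Phi}h=0$. Since $\Lambda\delta^D\to0$, we have $\Phi(b)\to P(s)$ and $\Phi(a)\to Q(t)$ locally uniformly as $\delta\to0$. So the equations (\ref{per}), after multiplication by constants, converge locally in $C^1$ to $\Gamma_P(s)-\Gamma_Q(t)=0$. Non-degenerate solutions persist.
\end{proof}

\begin{lem}\label{rec}
For even $D$ and $N\ge2$, $\ Z(N(D+6))\ge(N-1)Z(D)+ND$.
\end{lem}

\begin{proof}
By Lemma \ref{transfer} and Theorem \ref{T}(a), $Z(D)$ is finite. Let $P$ and $Q$ attain it.

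\emph{Copying.} Let $x_1<\dots<x_N$ be the zeros of $T_N$, and let $P_j$ be $P$ or $Q$ as $j$ is odd or even. Take $A$ of degree less than $ND$ with $A(x_j+\delta s)=P_j(s)+O(s^D)$. Apply Lemma \ref{tune} on the intervals $[x_j,x_{j+1}]$ with
\[
\Lambda=\delta^{1/2-D},\qquad Y=T_N^D(2T_N^2-1),\qquad K=3(N-1),\qquad\omega=1.
\]
Then $\deg\Phi\le ND+5N-4$, and $\Gamma_\Phi(x_{j+1})-\Gamma_\Phi(x_j)$ is a vector $v\ne0$ independent of $j$. So $\Gamma_\Phi$ at $x_{j+1}$ meets $\Gamma_\Phi+v$ at $x_j$. Magnified by $1/\delta$ about this point, the two curves converge in $C^1$ to $\Gamma_{P_{j+1}}$ and $\Gamma_{P_j}$. For small $\delta$ we obtain $(N-1)Z(D)$ transversal intersections. Fix such a $\Phi$, with leading term $cx^k$.

\emph{Adding.} Put $\Phi_R=(1-x/R)\Phi$. As $R\to\infty$, $R^{-k}\Phi_R(Rt)\to ct^k(1-t)$ on $[0,2]$. The extreme values of this limit have opposite signs and occur only at $t_1=k/(k+1)$ and $t_2=2$. Let
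\[
\Psi=\Phi_R+(2-x/R)^{ND}\,\Theta(x/R),
\]
where $\Theta$ is affine and $\Theta(t_i)=\theta_i\in[-\varepsilon,\varepsilon]$. For small fixed $\varepsilon$ and large $R$, the old intersections persist between $\Gamma_\Psi$ and $\Gamma_{\Phi_R}+v$.

One component of $\Gamma_\Psi(2R)-\Gamma_{\Phi_R}(2R)$ is an integral whose weight concentrates at $t_1$, and the weight of the other concentrates at $t_2$. On the two faces $\theta_i=\pm\varepsilon$, the component belonging to $t_i$ tends to infinity with opposite signs. By the Poincar\'e--Miranda theorem, some $\theta\ne0$ makes this vector equal to $v$.

The curves now meet at the common parameter $2R$, where $\Psi-\Phi_R$ vanishes to a finite order $\mu\ge ND$. They are graphs with slopes $e^{-2\Psi}$ and $e^{-2\Phi_R}$. Their order just beyond the common point is therefore decided by the sign of the lowest term of $\Psi-\Phi_R$. Add to $\Psi$ successively much smaller multiples of $(x-2R)^j$, $j=\mu-1,\dots,0$, with alternating signs, each time translating slightly to keep the common point. This creates $\mu$ new crossings. A final small generic translation makes them transversal. Both degrees are less than $N(D+6)$.
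\end{proof}

\begin{proof}[Proof of Theorem \ref{T}(b)]
Let $N=\lfloor\log n\rfloor$ and $J=\lfloor\log n/\log N\rfloor-2$. Let $D_0$ be the largest even integer with $(D_0+12)N^J\le n/2$, and put $D_{j+1}=N(D_j+6)$. For large $n$ we have $D_0\ge6N$, and $D_0N^J\le D_J\le(D_0+12)N^J-12$. Hence $2D_J+6\le n$ and $D_J\sim n/2$.

By Lemma \ref{rec}, $z_j=Z(D_j)/D_j$ satisfies $z_{j+1}\ge(1-1/N)^2(z_j+1)$. Since $J=o(N)$, we get $z_J\ge(1-o(1))J$. Lemma \ref{transfer} finishes the proof.
\end{proof}

\begin{description}
\item[Case 2: restoring forces of high degree]~
\end{description}

We prove the lower bound in Theorem \ref{T}(c). After a translation we may allow $h=\sgn(x-x_0)|g|$, where $x_0$ is a simple zero of $g$. Replace $f$ by $\varepsilon f$, and take the sum of the equations (\ref{per}) and their difference divided by $\varepsilon$. At $\varepsilon=0$ they become
\begin{equation}\label{weak}
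\int_a^bh=\int_a^bFh=0.
\end{equation}
Call a solution $a<x_0<b$ a \emph{weak cycle} if it is non-degenerate, that is, $g(a)g(b)(F(a)-F(b))\ne0$. Weak cycles are nested, persist under small changes of $g$, and give limit cycles for small $\varepsilon\ne0$.

Suppose that $\deg F=q\ge1$, $\deg g=d-1$, and there are $Z$ weak cycles. For even $k$ we construct polynomials of degrees $kq$ and $kd-1$ with at least
\begin{equation}\label{step}
(k-1)(Z-1)+kd/2-1
\end{equation}
weak cycles.

\emph{Copying.} Normalise the outermost weak cycle to $(-1,1)$. If $Z=0$, arrange only that $|x_0|<1$. For the vector measure $\mu=(1,F)|g|\,dx$, every other weak cycle satisfies
\begin{equation}\label{sym}
\mu[-1,a]=\mu[b,1],\qquad\mu[-1,b]=\mu[a,1].
\end{equation}
Put $\tilde F=F\circ T_k$ and $\tilde g=(g\circ T_k)T_k'$. Choose $k-1$ consecutive monotonicity intervals of $T_k$ in $[-1,1]$, and take as base point the preimage of $x_0$ in the middle one. Each of these intervals carries a copy of $\mu$.

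The middle interval contains one copy of $(a,b)$. Consider next two intervals equally far from the middle. Moving outward, $T_k$ starts from $-1$ on one and from $1$ on the other, so (\ref{sym}) gives two more copies. This yields $(k-1)(Z-1)$ weak cycles.

\emph{Adding.} The polynomial $\tilde F$ is even and $\tilde g$ is odd, and we may take the leading coefficient of $\tilde g$ positive. Add $R^{-1/2}p(x/R)$ to $\tilde g$, where $p$ is even of degree at most $kd-2$. For large $R$ the old weak cycles persist. On $[-3R,3R]$ the new $h$ equals the new polynomial outside a fixed interval. After the scaling $x=Rs$, equations (\ref{weak}) take the form
\[
\int_a^b(g_R+\delta p)=o(\delta),\qquad\int_a^bF_R(g_R+\delta p)=o(\delta),\qquad\delta=R^{1/2-kd},
\]
for $-a,b\in[\frac12,3]$, with right sides independent of $a$ and $b$. Here $g_R$ is odd, $F_R$ is even, and they converge to non-zero multiples of $s^{kd-1}$ and $s^{kq}$.

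For $1\le b\le2$ the first equation gives $a=-b+O(\delta)$. Subtract $F_R(b)$ times the first equation from the second and divide by $\delta$. The result converges in $C^1$ to a non-zero multiple of $\int_0^b(s^{kq}-b^{kq})p(s)\,ds$. This is $b^{kq+1}$ times an arbitrary even polynomial of degree at most $kd-2$, so it can have $kd/2-1$ simple zeros in $(1,2)$. This proves (\ref{step}).

Start from $F=x$ and $g=x+x^{d_0-1}$ with $d_0=\lfloor(m+1)/k^J\rfloor$, and iterate $J$ times, where $k^J\le n+1$. Each step replaces $Z/d$ by at least $(1-1/k)Z/d+1/2-1/d$. Hence
\[
\liminf_{m\to\infty}\frac{\cN(n,m)}m\ge\frac k2\Big(1-\Big(1-\frac1k\Big)^J\Big).
\]
The choice $k=2\lceil\log n\rceil$, $J=\lfloor\log n/\log k\rfloor$ gives the stated lower bound. \qed

\section{The upper bound for restoring forces of high degree}

\begin{prop}\label{key}
Fix $q\ge2$ and put $L=\log_2q$. Let $F$ and $G$ be real polynomials with $\deg F=q$ and $\deg G\le d$. Take at most $q$ pairs $\xi_J,\eta_J$ of real analytic inverse branches of $F$ on open intervals $U_J$, all with pairwise disjoint images. Then the functions $G\circ\eta_J-G\circ\xi_J$ together have at most
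\[
\big(\max(\tfrac32L^2,54L)+o(1)\big)\,d
\]
sign changes as $d\to\infty$, uniformly in $F$, $G$ and the branches.
\end{prop}

The bound must hold for all pairs together, since estimating them one at a time would cost a factor $q$.

To deduce the upper bound in Theorem \ref{T}(c), take $q=\deg f+1$ and $G=(g/f)^2\prod_c(F-F(c))^2$, where $c$ runs over the complex zeros of $f$ with multiplicity. This is a real polynomial of degree at most $2(m+n^2)$. The product takes the same non-negative value at $\xi_J(u)$ and $\eta_J(u)$, so Proposition \ref{key} bounds the number $Z$ of Lemma \ref{rolle}.

It remains to prove the proposition. Let $x_1(u),\dots,x_q(u)$ be the complex roots of $F(x)=u$, and put $y_i=G(x_i)$. Sign changes persist when a small multiple of $x$ is added to $G$, so we assume $y_i\not\equiv y_j$ for $i\ne j$. Call the critical values of $F$ and the finite ends of the $U_J$ \emph{marked points}. On a real interval without marked points, the given branches form a set $\cM$ of disjoint pairs $\{i,j\}$. The zeros of $y_i-y_j$ there, for $\{i,j\}\in\cM$, are the \emph{counted zeros}. Only $O(1)$ sign changes occur at marked points. Implied constants may depend on $q$.

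We shall combine the functions $\log|y_i-y_j|$ into a single potential of total mass at most $3L^2d$, and charge the counted zeros to this mass.

\subsection{An entropy for clusters of branches}

For a partition $\cA$ of $\{1,\dots,q\}$, let $|\cA(i)|$ be the size of the block containing $i$. Write $\cA\cB$ for the common refinement. Put
\[
S(\cA)=\sum_i\log_2^2\big(q|\cA(i)|\big)-qL^2 .
\]
This increases from $0$ for the finest partition to $\Omega=3qL^2$ for the coarsest. If a refinement separates a pair, it at least halves the block of one member of the pair. Hence
\begin{equation}\label{split}
\text{a refinement that newly separates $M$ disjoint pairs lowers $S$ by at least $2LM$.}
\end{equation}

\begin{lem}\label{sub}
Let $\alpha_i=\log_2(|\cC(i)|/|\cA\cC(i)|)$ and $\beta_i=\log_2(|\cC(i)|/|\cB\cC(i)|)$. Then
\[
S(\cC)+S(\cA\cB\cC)-S(\cA\cC)-S(\cB\cC)\ge2\sum_i\alpha_i\beta_i\ge0 .
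\]
\end{lem}

\begin{proof}
Let $N,r,c,k$ be the sizes of the blocks of $i$ in $\cC,\cA\cC,\cB\cC,\cA\cB\cC$, and put $\iota_i=\log_2(Nk/(rc))$. The contribution of $i$ to the left side is
\[
2\alpha_i\beta_i+\iota_i^2+\iota_i\log_2(qr^2/N)+\iota_i\log_2(qc^2/N).
\]
The factor $\log_2(qr^2/N)$ is non-negative and constant on each block of $\cA\cC$. The sum of $\iota_i$ over such a block is non-negative by Gibbs' inequality. The last term is treated in the same way with $\cB\cC$.
\end{proof}

An \emph{ultrametric} will mean a symmetric array $\rho_{ij}\in[-\infty,\infty)$, $i\ne j$, with $\rho_{ik}\le\max(\rho_{ij},\rho_{jk})$. The relations $\rho_{ij}\le s$ and $\rho_{ij}<s$ define partitions $\rho[s]$ and $\rho[s^-]$. The entrywise maximum $\rho\vee\sigma$ is an ultrametric, and $(\rho\vee\sigma)[s]=\rho[s]\sigma[s]$. For finite $\rho$ put
\[
\cE(\rho)=\int s\,dS(\rho[s]).
\]
The functional $\cE$ is increasing and $\cE(\rho+c)=\cE(\rho)+\Omega c$, so it is $\Omega$-Lipschitz. Also $\cE(\rho)=\sum w_{ij}\rho_{ij}$ with weights $w_{ij}\ge0$ that depend only on how the entries are ordered.

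\begin{lem}\label{three}
If finite ultrametrics satisfy $\rho^++\rho^-\ge2\rho^0$, then $\cE(\rho^+)+\cE(\rho^-)\ge2\cE(\rho^0)$. Suppose further that an involution of the indices preserves $\rho^0$ and exchanges $\rho^\pm$, and that $\cM$ is a set of disjoint pairs of its fixed points. Then
\[
\cE(\rho^+)+\cE(\rho^-)-2\cE(\rho^0)\ge2\sum_{\cM}(\rho^+_{ij}+\rho^-_{ij}-2\rho^0_{ij}).
\]
\end{lem}

\begin{proof}
By Lemma \ref{sub}, $(s,t)\mapsto S(\rho^+[s]\rho^-[t]\cC)$ is the distribution function of a positive measure $\pi_\cC$ on $\mathbb R^2$, with finite support and mass $S(\cC)$. Write $\pi$ for this measure when $\cC$ has one block. Its marginals are $dS(\rho^\pm[\cdot])$.

Take $\cC=\rho^0[\lambda]$. If $s+t\le2\lambda$, then $\rho^+[s]\rho^-[t]$ refines $\cC$, so $\pi_\cC=\pi$ on this half-plane. Hence
\[
S(\rho^0[\lambda])-\pi\{s+t\le2\lambda\}=\pi_\cC\{s+t>2\lambda\}\ge\pi_\cC\{s>\lambda,\ t>\lambda\}\ge0 .
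\]
The integral of the left side over $\lambda$ is $\frac12(\cE(\rho^+)+\cE(\rho^-))-\cE(\rho^0)$, which proves the first claim.

The mass of the quadrant is the left side of Lemma \ref{sub} for $\cA=\rho^+[\lambda]$ and $\cB=\rho^-[\lambda]$. At a fixed point of the involution, $\alpha_i=\beta_i$. Each pair of $\cM$ with $\rho^0_{ij}\le\lambda<\rho^+_{ij}$ has a member with $\alpha\ge1$, and so contributes at least $2$. Integrate over $\lambda$, using $\rho^+_{ij}=\rho^-_{ij}$ on $\cM$.
\end{proof}

We also need the share of $\Omega$ that $\rho$ carries above $\sigma$:
\[
\partial(\rho\,|\,\sigma)=\sum_{s\in\mathbb R}\big(S(\rho[s]\sigma[s^-])-S(\rho[s^-]\sigma[s^-])\big).
\]

\begin{lem}\label{share}
(i) $\partial(\rho\,|\,\sigma)$ does not increase when $\sigma$ increases.

(ii) If $\rho_{ij}>\sigma_{ij}$ on $M$ disjoint pairs, then $\partial(\rho\,|\,\sigma)\ge2LM$.

(iii) $\partial(\rho\,|\,\sigma\vee\gamma)+\partial(\sigma\,|\,\rho\vee\gamma)+\partial(\gamma\,|\,\rho\vee\sigma)\le\Omega$.
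\end{lem}

\begin{proof}
By Lemma \ref{sub}, $S(\rho[s]\cC)-S(\rho[s^-]\cC)$ does not increase when $\cC$ is refined. This gives (i), and (\ref{split}) gives (ii). For (iii), split the jump of $S((\rho\vee\sigma\vee\gamma)[s])$ into three steps, changing one factor at a time from $s^-$ to $s$. By the same monotonicity, each step is at least the corresponding summand on the left. The jumps total at most $\Omega$.
\end{proof}

\subsection{Zeros in a long annulus}

Consider an annulus with centre $u_0$ and no marked points. Put $u=u_0+e^\zeta$ and $N=q!$. Then
\[
y_i=\sum_{k\in\mathbb Z/N}c_{ik}e^{k\zeta},\qquad c_{\theta i,k}=e^{2\pi\ii k}c_{ik},
\]
where $\theta$ is the monodromy permutation. Let $\rho^k$ be the largest ultrametric below $\log|c_{ik}-c_{jk}|$. It is $\theta$-invariant, and by the triangle inequality it differs from that array by at most $\log q$. Define
\[
W(t)=\max_k(\rho^k+kt),\qquad\varphi(t)=\cE(W(t)).
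\]
The function $\varphi$ is convex by Lemma \ref{three}.

Call $t$ \emph{generic} if no two finite numbers $\rho^k_{ij}+kt$ and $\rho^l_{i'j'}+lt$ with $k\ne l$ coincide. This excludes only countably many $t$. For generic $t$, each jump of $s\mapsto S(W(t)[s])$ belongs to exactly one exponent $k$. The jumps thus define a measure $w_t$ of mass $\Omega$ on the exponents, and $\varphi'(t)=\int k\,dw_t$.

\begin{lem}\label{neck}
Given $C_0$ and $0<\varepsilon<1$, there is $R$ such that the following holds for large $d$. Let $u_0$ be real, let $t_1<t_2$ be generic, and let all entries of $W$ have slopes in $[-C_0d,C_0d]$ on $[t_1,t_2]$. Then the number of counted zeros with $t_1+R\le\log|u-u_0|\le t_2-R$ is at most
\[
\frac{18}L\big(\varphi'(t_2)-\varphi'(t_1)\big)+O(\varepsilon d).
\]
\end{lem}

\begin{proof}
We prove half of this bound on the ray $u>u_0$. The other ray is symmetric. Put $\ell=\lceil\varepsilon d\rceil$.

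\emph{Step 1: a Descartes rule.} Fix $\{i,j\}\in\cM$. Say that $l$ \emph{hides} $k$ if $|l-k|\ge\ell$ and
\[
\rho^k_{ij}+kt\le\rho^l_{ij}+lt+|l-k|\qquad(t_1\le t\le t_2).
\]
Call $k$ \emph{visible} if $\rho^k_{ij}$ is finite and nothing hides $k$. Comparison with the dominant exponents at $t_1$ and $t_2$ shows that visible exponents satisfy $|k|\le C_1d$, where $C_1=C_0+2$.

If $l$ hides $k$, then $\rho^l_{ij}+lt$ exceeds $\rho^k_{ij}+kt$ by at least $(R-2)|l-k|$ on $[t_1+R-1,t_2-R+1]$. So every chain of hidings ends at a visible exponent. Grouping the terms accordingly, we get
\[
y_i-y_j=\sum_{l\ \rm visible}(c_{il}-c_{jl})e^{l\zeta}(1+\psi_l(\zeta)),\qquad\psi_l=O(e^{-(R-3)\ell}),
\]
for $\operatorname{Re}\zeta$ in that interval. All terms are real for real $\zeta$.

Take any $r+1$ visible exponents, with Lagrange interpolation polynomials $P_k$. Then
\[
e^{-l\zeta}P_k(\partial_\zeta)\big[e^{l\zeta}(1+\psi_l)\big]=\delta_{kl}+P_k(\partial_\zeta+l)\psi_l .
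\]
The denominator of $P_k$ has modulus at least $r!/(2N)^r$. By Cauchy's estimates, on $[t_1+R,t_2-R]$ the last term is at most
\[
\frac{(2N)^r(r+2C_1d)^r}{r!}\sup|\psi_l|\le e^{2N(r+2C_1d)}\sup|\psi_l| .
\]
As $r\le2NC_1d$, a large $R$ makes this matrix diagonally dominant. Thus no Wronskian of the functions $e^{l\zeta}(1+\psi_l)$ vanishes, and they form a Chebyshev system \cite{KS}. Therefore $y_i-y_j$ has fewer zeros on $[t_1+R,t_2-R]$ than visible exponents.

\emph{Step 2: open pairs.} Fix a block $B=[p\ell,(p+1)\ell)$, $p\in\mathbb Z$. For real $\kappa\in B$ put
\[
\sigma^-=\max_{l\le(p-1)\ell}(\rho^l+(l-\kappa)t_2),\qquad\sigma^+=\max_{l\ge(p+2)\ell}(\rho^l+(l-\kappa)t_1),\qquad\sigma=\sigma^-\vee\sigma^+ .
\]
Let $\gamma$ be the largest ultrametric lying below $\max_{l\in B}(\rho^l+(l-\kappa)t)$ for both $t=t_1$ and $t=t_2$. Call any pair of indices \emph{open} at $\kappa$ if $\gamma>\sigma$ on it.

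The set of open pairs is $\theta$-invariant. It is determined by the order of $O(1)$ affine functions of $\kappa$, so it changes only $O(1)$ times in $B$. At an exponent $\kappa=k$ we have $\rho^k\le\gamma$, and by the definition of hiding
\begin{equation}\label{vis}
k\text{ visible for }\{i,j\}\ \Longrightarrow\ \rho^k_{ij}\ge\sigma_{ij}+\ell .
\end{equation}

The ultrametric $\gamma\vee\sigma^+$ lies below $\max_{l>(p-1)\ell}(\rho^l+(l-\kappa)t_2)$. So Lemma \ref{share}(i) and the genericity of $t_2$ give $\partial(\sigma^-|\,\gamma\vee\sigma^+)\ge w_{t_2}\{k\le(p-1)\ell\}$. In the same way $\partial(\sigma^+|\,\gamma\vee\sigma^-)\ge w_{t_1}\{k\ge(p+2)\ell\}$. By parts (ii) and (iii) of that lemma, any number $M$ of disjoint open pairs satisfies
\begin{equation}\label{flux}
2LM\le\Lambda_p:=w_{t_2}\{k>(p-1)\ell\}-w_{t_1}\{k\ge(p+2)\ell\}.
\end{equation}
In particular $\Lambda_p\ge0$. Summing the definition over $p$ gives
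\begin{equation}\label{total}
\ell\sum_p\Lambda_p\le\varphi'(t_2)-\varphi'(t_1)+4\Omega\ell .
\end{equation}

\emph{Step 3: counting visible exponents.} Divide $B$ into $\ell$ half-open unit intervals, and consider one on which the set of open pairs is constant. Suppose that $\{i,j\}\in\cM$ has $\nu\ge1$ visible exponents there. Let the $\theta$-cycles of $i$ and $j$ have lengths $p_i\ge p_j$. Exponents with a non-zero coefficient lie in $\mathbb Z/p_i\cup\mathbb Z/p_j$, so $\nu\le2p_i$. We claim that these cycles contain at least $\nu/6$ disjoint open pairs.

By (\ref{vis}) the pair $\{i,j\}$ is open, and its $\theta$-orbit contains at least $p_j/3$ disjoint pairs. This suffices if $\nu\le p_j$. Otherwise some visible $k$ has $kp_j\notin\mathbb Z$, and so $c_{jk}=0$. For $i'=\theta^{p_j}i$ we then have
\[
\rho^k_{ii'}\ge\rho^k_{ij}-\log(qN),\qquad\sigma_{ii'}\le\max(\sigma_{ij},\sigma_{i'j})=\sigma_{ij}.
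\]
By (\ref{vis}), $\{i,i'\}$ is open once $\ell>\log(qN)$. Its orbit contains at least $p_i/3\ge\nu/6$ disjoint pairs, which proves the claim.

Complex conjugation reverses $\theta$, so each cycle contains at most two branches that are real on the ray. Each pair of $\cM$ therefore shares a cycle with at most two others, and some subfamily sharing no cycles carries a third of $\sum_\cM\nu$. By (\ref{flux}), $\sum_\cM\nu\le9\Lambda_p/L$.

The remaining unit intervals contribute $O(1)$ in each of the $O(C_1/\varepsilon)$ relevant blocks. Step 1 and (\ref{total}) now give the result.
\end{proof}

\subsection{Zeros at a fixed scale}

\begin{lem}\label{doub}
If the disc $B(u_0,4r)$ contains no critical value of $F$, then each $z=y_i-y_j$ satisfies $\max_{B(u_0,2r)}|z|\le e^{O(d)}\max_{B(u_0,r)}|z|$.
\end{lem}

\begin{proof}
The product of all the differences $y_i-y_j$ is a non-zero polynomial in $u$ of degree at most $qd$. So $z=Pe^\psi$ on the disc, where $P$ is a polynomial of degree at most $qd$.

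On a line $u=u_1+tw$, $t\in\mathbb R$, the function $2\operatorname{Re}z$ is one of the algebraic functions $y_i(u)-y_j(u)+y_{i'}(\bar u)-y_{j'}(\bar u)$ of $t$. The product of those that are not identically zero is a polynomial in $t$ of degree at most $q^3d$. Hence $\arg z$ varies by $O(d)$ along any segment that avoids its zeros, and so does $\arg P$. Thus $\operatorname{Im}\psi$ has oscillation $O(d)$. By the Borel--Carath\'eodory inequality, $\operatorname{Re}\psi$ has oscillation $O(d)$ on $B(u_0,2r)$. Finally, doubling the radius multiplies $\max|P|$ by at most $2^{\deg P}$.
\end{proof}

Consider a sequence of data with $d\to\infty$. We suppress its index and pass to subsequences freely. Translate and dilate $u$ along the sequence, and suppose that each marked point tends to $\infty$ or to a point of a finite set $\Sigma$. We may assume that the monodromy over $\mathbb C\setminus\Sigma$ is fixed. If the translations are real, we may also fix the action of conjugation and the sets $\cM$.

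Apply Lemma \ref{doub} along chains of discs, and then the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Ho}. This gives sequences of constants $K_{ij}$, unchanged by analytic continuation, such that
\begin{equation}\label{lim}
d^{-1}\log|y_i-y_j|-K_{ij}\longrightarrow v_{ij}\quad\text{in }L^1_{\rm loc},
\end{equation}
with $v_{ij}\not\equiv-\infty$ subharmonic. We arrange that any two of the $K_{ij}$ are equal or have a difference tending to $\pm\infty$. In the real case $K$ is then invariant under conjugation.

By the triangle inequality $K$ is eventually an ultrametric. Moreover, if $K_{ik}=\max(K_{ij},K_{jk})$, then $v_{ik}$ is at most the largest of those among $v_{ij},v_{jk}$ whose constant equals $K_{ik}$. This holds almost everywhere, and so everywhere by subharmonicity. Call arrays with this property \emph{admissible}. They are closed under suprema and under adding constants.

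For a finite admissible $v$, the array $K+v$ is eventually an ultrametric with a fixed ordering of its entries. So $\cE_*(v)=\cE(K+v)-\cE(K)$ is eventually constant along the sequence. The functional $\cE_*$ inherits Lemma \ref{three} and the properties of $\cE$ listed before that lemma.

\begin{lem}\label{bulk}
The function $\cV=\cE_*(v)$ agrees off a polar set with a subharmonic function on $\mathbb C\setminus\Sigma$. Let $\mu_\cV$ be its Riesz measure. In the real case, a compact subset of $\mathbb R\setminus\Sigma$ contains at most $(\frac12\mu_\cV(\mathbb C\setminus\Sigma)+o(1))d$ counted zeros.
\end{lem}

\begin{proof}
Relabelling the branches does not change $\cV$, so it is single-valued. On a closed disc $B$ put
\[
v^\lambda_{ij}(u)=\sup_{w\in B}\big(v_{ij}(w)-\lambda|u-w|^2\big).
\]
These arrays are finite and admissible. On a smaller disc their entries are subharmonic for large $\lambda$, and they decrease to $v$. Each $v^\lambda_{ij}+\lambda|u|^2$ is convex, so $\cE_*(v^\lambda)+\lambda|u|^2$ is convex by Lemma \ref{three}.

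By Alexandrov's theorem \cite[\S\S6.3--6.4]{EG}, the Laplacian of $\cE_*(v^\lambda)$ is a measure with non-negative singular part, and its density is given almost everywhere by the second-order Taylor expansion. The disc is a finite union of measurable sets on each of which $\cE_*(v^\lambda)=\sum w_{ij}v^\lambda_{ij}$ with constant $w_{ij}\ge0$. The two sides have the same expansion at almost every point of such a set, so the density is non-negative. Hence $\cE_*(v^\lambda)$ is subharmonic, and so is its decreasing limit. This limit equals $\cV$ wherever $v$ is finite.

Now let $\phi$ be any subharmonic function near a real interval, with Riesz measure $\mu_\phi$. Put $\delta_y\phi(x)=\phi(x+\ii y)+\phi(x-\ii y)-2\phi(x)$. For a test function $\chi\ge0$ on the interval, as $y\downarrow0$,
\begin{equation}\label{kink}
\frac1{2\pi y}\int\chi\,\delta_y\phi\,dx\to\int_{\mathbb R}\chi\,d\mu_\phi,\qquad\frac1y\int\chi\,(\delta_y\phi)^-\,dx\to0 .
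\end{equation}
To see this, use the Riesz decomposition. The harmonic part gives $\delta_y\phi=O(y^2)$. For $\phi=\log|u-\zeta|$ we have $\delta_y\phi=\log|1+y^2/(x-\zeta)^2|$, whose $L^1$ norm is $O(y)$ uniformly in $\zeta$. This norm is $o(y)$ for non-real $\zeta$. For real $\zeta$ the function is positive with integral $2\pi y$. Dominated convergence gives (\ref{kink}).

Apply Lemma \ref{three} with conjugation as the involution, to $v(x\pm\ii y)$ and $v(x)-\frac12\max_{i,j}(\delta_yv_{ij})^-$. For almost every $x$,
\[
\delta_y\cV\ge2\sum_\cM\delta_yv_{ij}-\Omega\max_{i,j}(\delta_yv_{ij})^- .
\]
By (\ref{kink}), $\mu_\cV\ge2\sum_\cM\mu_{v_{ij}}$ on the interval. By (\ref{lim}), the zero-counting measure of $y_i-y_j$ divided by $d$ converges weakly to $\mu_{v_{ij}}$. The bound on compact sets follows.
\end{proof}

We next compare $\cV$ with the functions $\varphi$ of the adjacent annuli.

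\begin{lem}\label{slopes}
For $p\in\Sigma\cup\{\infty\}$ consider annuli without marked points that exhaust a punctured neighbourhood of $p$. Their functions $\varphi/d$ converge locally uniformly, up to additive constants, to a convex function whose slope has a finite limit $s_p$ towards $p$. Moreover
\[
\mu_\cV(\mathbb C\setminus\Sigma)=s_\infty-\sum_{p\in\Sigma}s_p .
\]
On each fixed interval of $t$, the entries of $W$ eventually have slopes in $[-C_0d,C_0d]$, where $C_0$ depends only on $q$.
\end{lem}

\begin{proof}
Let $M_{ij}(t)$ be the maximum of $v_{ij}$ over all its continuations around the circle of radius $e^t$. It is convex, and its slope is bounded in terms of $q$ because Lemma \ref{doub} is scale invariant. For every $\delta>0$, Cauchy's estimates and a geometric series give
\[
W_{ij}(t)\le\max_{\operatorname{Re}\zeta=t}\log|y_i-y_j|\le\max_\pm W_{ij}(t\pm\delta)+O_\delta(1).
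\]
Together with (\ref{lim}), Hartogs' lemma and convexity, this shows that $W/d-K\to M$ locally uniformly. The slope bound follows, and so does $\varphi/d-\cE(K)\to\cE_*(M)$.

On the $N$-fold cover of the punctured neighbourhood, the circular maximum and the circular mean of $v_{ij}$ have the same limiting slope, by the two usual formulas for the Lelong number. As $\cE_*$ is Lipschitz, the circular mean of $\cV$ is $\cE_*(M(t))+o(|t|)$. Its limiting slope is therefore $s_p$, and Jensen's formula gives the mass.
\end{proof}

\subsection{Summation over the scales}

\begin{proof}[Proof of Proposition \ref{key}]
It suffices to show that every sequence of data with $d\to\infty$ has a subsequence that satisfies the bound. Mark two further real points. Pass to a subsequence along which the number of marked points and the action of conjugation on them are fixed, and all ratios of their distances converge in $[0,\infty]$.

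Call a set $C$ of marked points a \emph{cluster} if it is the whole set, or if its diameter divided by its distance to the other marked points tends to $0$. Clusters are nested or disjoint. They form a finite tree whose leaves are the single points. Let $u_C$ be the barycentre of $C$.

If $C$ is not a leaf, use the coordinate $(u-u_C)/\diam C$. The children of $C$ converge to distinct points and all other marked points tend to $\infty$. Lemma \ref{slopes} gives a slope $s_C^-$ at infinity and a slope $s^+_{C'}$ at each child $C'$. Put $s_C^-=0$ for a leaf and $s_C^+=\Omega/q$ for the root.

Fix $\varepsilon$, and take $R$ from Lemma \ref{neck}. For a cluster $C$ with parent $P$, consider the annulus about $u_C$ that separates $C$ from the other marked points. Choose generic $t_1$ and $t_2$ within distance $1$ of $\log\diam C+T$ and $\log\diam P-T$. If $T$ is a large constant, then by Lemma \ref{slopes} and convexity, eventually
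\begin{equation}\label{ends}
(s_C^--\varepsilon)d\le\varphi'(t_1)\le\varphi'(t_2)\le(s_C^++\varepsilon)d .
\end{equation}
For a leaf, choose $t_1$ instead so negative that no counted zero lies below $t_1+R$. For the root, choose $t_2$ so large that none lies above $t_2-R$. Only exponents $k\ge0$ occur at a leaf and only $k\le d/q$ at the root, so (\ref{ends}) and the slope hypothesis of Lemma \ref{neck} still hold. In particular $s_C^-\le s_C^+$ for every $C$.

If $C\ne\bar C$, then $C$ and $\bar C$ are disjoint and their distance is at least a constant times $\diam P$. For large $T$, the annulus of $C$ and everything inside it then miss the real axis. If $C=\bar C$, then $u_C$ is real, and Lemma \ref{neck} bounds the counted zeros in its range by
\[
\frac{18}L(s_C^+-s_C^-)\,d+O(\varepsilon d).
\]
Every other counted zero lies in a fixed compact subset of $\mathbb R\setminus\Sigma$ in the coordinate of some non-leaf cluster $C=\bar C$. By Lemmas \ref{bulk} and \ref{slopes}, that set contains at most
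\[
\frac12\Big(s_C^--\sum_{C'\text{ child of }C}s^+_{C'}\Big)d+o(d)
\]
counted zeros.

The differences of slopes in the last two displays are non-negative for all clusters, real or not. Their sum over the tree telescopes to $\Omega/q=3L^2$. The total number of counted zeros is therefore at most
\[
\max\Big(\frac12,\frac{18}L\Big)\,3L^2d+O(\varepsilon d)+o(d).
\]
Since $\varepsilon$ is arbitrary, the proposition follows. This completes the proof of Theorem \ref{T}.
\end{proof}

\section{Conclusion}

The two Hamiltonians of a quadratically damped oscillator reduce the count of its limit cycles to a question about algebraic functions. This gives an explicit quadratic bound in all degrees. For restoring forces of high degree it determines the maximal number up to a factor $O(\log n\,\log\log n)$. The exact order remains open. For a fixed polynomial restoring force it lies between $n\log n/\log\log n$ and $n^2$. Also, Section 4 uses compactness and does not say how large $m$ must be in terms of $n$.

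\end{document}
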